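# Zero-cycles on twisted Grassmannians and low-dimensional cycles on Severi–Brauer varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact bound, in terms of $r$ and the index of $A$, for the exponent of the torsion in $CH_0$ of a generalized Severi–Brauer variety $SB_r(A)$. This torsion can be nonzero, and even infinite, which answers a question of C-Ramachandran and Hogadi in the negative. It vanishes whenever $r$ is squarefree. We deduce that $CH_1(X)\cong\mathbb Z$ for every Severi–Brauer variety $X$ of positive dimension over any field.

## 1. Introduction

Let $A$ be a central simple algebra of degree $N$ and index $n$ over a field $F$. Let $Y=SB_r(A)$ be the variety of right ideals of reduced dimension $r$, and let $X=SB_1(A)$. Write $A_0(Y)$ for the kernel of the degree map on $CH_0(Y)$. It is the torsion subgroup of $CH_0(Y)$. Put
$$d=\gcd(r,n),\qquad m=n/d,\qquad e=\prod_{p\text{ prime},\ p^2\mid d,\ p\mid m}p .$$

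The variety $Y$ has a point over a field $L$ if and only if $\operatorname{ind}A_L\mid r$, and then $Y_L$ is rational [Bl]. Call such a field *admissible*. If $L/F$ is also finite, all $L$-points of $Y$ push forward to the same class $[L]\in CH_0(Y)$.

### Previous results

Panin [P] proved that $A_0(X)=0$. Krashen [Kr1] proved that $A_0(Y)=0$ if $d=1$, or if $d=2$ and either $\exp A\mid 2$ or $n\mid 4$. These results have restrictions on the characteristic. Chernousov and Merkurjev [CM] treated $d=1$, and $d=2$ with $4\nmid\exp A$, over all fields. Krashen [Kr2] gave torsion bounds for algebras of exponent 2.

The best general result is due to C-Ramachandran and Hogadi [CH]: $A_0(Y)$ is killed by $\gcd(d,m)$, and it vanishes over local and global fields. They ask whether it always vanishes [CH, Question 1.1]. Nonzero groups $A_0$ were known for other projective homogeneous varieties, for example Vishik's orthogonal Grassmannian in [Kr1].

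The groups $CH_j(X)$ are torsion-free for algebras of prime degree [MS], for biquaternion algebras [K1] and for generic algebras [K2]. In general they have torsion [K1]. Mackall [M] raises the problem of finding explicit generators in positive dimension and codimension at least two.

### New results

**Theorem A.** *Over any field, $e\cdot A_0(Y)=0$. In particular, $CH_0(Y)\cong\mathbb Z$ if $d$ is squarefree.*

This bound is attained for all $n$ and $r$.

**Theorem B.** *Let $1\le r<n$ with $e>1$, and let $k$ be algebraically closed of characteristic not dividing $n$. Over the rational function field $F=k(a_1,b_1,a_2,b_2)$, consider the product of symbol algebras*
$$A=(a_1,b_1)_{n/e}\otimes(a_2,b_2)_e ,$$
*a division algebra of degree $n$. Put $L_1=F(a_1^{1/m})$ and $L_2=F(a_1^{e/m},a_2^{1/e})$.*

1. *The class $[L_1]-[L_2]\in A_0(Y)$ has order exactly $e$.*
2. *For every set $I$ there is an extension $F'/F$ such that $\operatorname{ind}A_{F'}=n$ and $A_0(Y_{F'})$ contains $\bigoplus_I\mathbb Z/e$.*
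3. *$\operatorname{Sym}^mY$ has smooth rational points but is not stably rational.*

The smallest example is the class $[F(\sqrt{a_1})]-[F(\sqrt{a_2})]$ on $SB_4\big((a_1,b_1)_4\otimes(a_2,b_2)_2\big)$. Every flag variety of $A$ is stably birational to some $SB_d(A)$ [CH], so these theorems also give the exact torsion bound for flag varieties.

A right ideal of reduced dimension $j+1$ defines a twisted linear subspace of $X$ of dimension $j$. This gives a degree-preserving map
$$\lambda_j:CH_0(SB_{j+1}(A))\longrightarrow CH_j(X),\qquad 0\le j<N .$$

**Theorem C.** *Let $p>j$ be a prime, and assume that $p\neq\operatorname{char}F$ or $j\le1$. Then $\lambda_j\otimes\mathbb Z_{(p)}$ is an isomorphism, and $CH_j(X)$ has no $p$-torsion. In particular, over any field and for $N\ge2$, the group $CH_1(X)$ is infinite cyclic and is generated by transfers of twisted lines.*

### Method

González-Avilés [GA] studies a Severi–Brauer scheme over a curve by comparing its localization sequence with that of a split Galois cover. On the cover the boundary map is the divisor of a function, and the algebra imposes local divisibility conditions on that divisor.

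In §4 we also pass to a split Galois cover, and specialize one variable at a time. This reduces rational equivalence on $Y$ to divisors of functions on curves in a split Grassmannian, weighted by local indices. In §5 we use localization on a Severi–Brauer scheme over projective space to separate horizontal from vertical cycles. The reduction in §3 to points of minimal degree follows [Kr1, CM], and the rational family of maximal subfields is used as in [KS].

## 2. Preliminaries

Algebras over finite fields are split, so we assume that $F$ is infinite. We use the standard facts that $n$ divides $[L:F]\operatorname{ind}A_L$, that $A$ has a separable splitting field of degree $n$, and that every splitting field of degree $n$ embeds in the underlying division algebra $D$. In particular, $m$ divides the degree of every finite admissible extension.

Extend the notation $[L]$ additively to étale algebras whose factors are admissible. It commutes with base change and transfer. For finite admissible fields $L\subset L'$ we have $[L']=[L':L]\,[L]$.

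**Lemma 1.** *Let $U$ be a smooth integral $F$-variety and $u\in U(F)$. Restriction $CH_0(Y)\to CH_0(Y_{F(U)})$ has a left inverse $s_u$ with the following property. If $\mathcal L\to U$ is finite étale with admissible generic fibre $\mathcal L_\eta$, then $s_u[\mathcal L_\eta]=[\mathcal L_u]$. If $U$ is stably rational, $[\mathcal L_u]$ is independent of $u$.*

*Proof.* A regular system of parameters at $u$ gives a chain of discrete valuation rings. Compose their specialization maps [F, §20.3]. Since $Y$ is proper, a point of $Y$ over the generic fibre of a finite étale cover of such a ring extends to the whole cover. This gives the formula. If $U$ is stably rational, restriction is bijective, so its left inverse is unique. ∎

The next lemma is a version of Hironaka's smoothing trick [H]. It is needed only over imperfect fields.

**Lemma 2.** *If $V$ is smooth and projective and $j\le1$, then $CH_j(V)$ is generated by push-forwards of smooth projective $F$-schemes of dimension $j$.*

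*Proof.* By normalization, it suffices to treat a morphism $Z\to V$ with $Z$ regular, integral and projective of dimension $j$. Embed $Z$ in some $V\times\mathbb P^s$ with codimension $c\ge2$. Let $b$ be the blow-up along $Z$, with exceptional divisor $Z'$. Choose very ample classes $h,h_1,h_2$ such that $h$ has degree one on the fibres of $Z'\to Z$ and $[Z']=h_1-h_2$. Then
$$[Z]=b_*(h_1h^{c-1})-b_*(h_2h^{c-1}).$$
Let $\Sigma\subset Z'$ be the nonsmooth locus of the blow-up. By Bertini, general complete intersections representing these two classes are smooth outside $\Sigma$ and meet $\Sigma$ properly.

For $j=0$ they miss $\Sigma$. For $j=1$ their components are generically smooth, and we repeat the construction with the normalizations of these components. Now $\Sigma$ lies in finitely many fibres of $Z'\to Z$. It has codimension at least two, so the new curves miss it. ∎

## 3. Proof of Theorem A

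Fix a prime $p$, and let $q$ be the largest power of $p$ dividing $r$. Put $\varepsilon=1$ if $q\le p$, and $\varepsilon=p$ otherwise.

Restriction to the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group is injective on $p$-primary torsion. It replaces $n$ by its $p$-part. We therefore assume in this section that **the absolute Galois group of $F$ is a pro-$p$ group**. Then $n$ is a power of $p$, the group $A_0(Y)$ is $p$-primary, and every finite separable extension is a tower of cyclic extensions of degree $p$.

If $n\le q$, then $Y$ is rational and $A_0(Y)=0$. It remains to prove that $\varepsilon A_0(Y)=0$ when $n>q$. In this case $m=n/q$.

**Lemma 3.** *Suppose $n=pq$. Let $E$ be a separable splitting field of degree $n$, and let $L_1,L_2\subset E$ have degree $p$ over $F$. Then $\varepsilon[L_1]=\varepsilon[L_2]$.*

*Proof.* Assume $L_1\ne L_2$, so that $q>1$. We have $p[L_1]=[L_1L_2]=p[L_2]$. This settles the case $q>p$.

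Let $q=p$. Then $E=L_1L_2\subset D$ is Galois with group $(\mathbb Z/p)^2$. Choose a third subfield $L_3$ of degree $p$ and a generator $\sigma$ of its Galois group. Consider the $F$-vector space
$$D_\sigma=\{y\in D:\ yc=\sigma(c)y\text{ for all }c\in L_3\}.$$
Over $\bar F$, the simple $D$-module is the sum of $p$ eigenspaces of $L_3$, each of dimension $p$. An element $y$ of $D_\sigma$ maps each eigenspace to the next in cyclic order. Hence its reduced characteristic polynomial is $g_y(T^p)$, where $g_y$ is the characteristic polynomial of $y^p$ on any one eigenspace. The coefficients of $g_y$ are polynomial functions on $D_\sigma$ defined over $F$.

Let $U$ be the open subset of the affine space $D_\sigma$ where $g_y$ is separable. Let $\mathcal L\to U$ be the cover defined by $g_y(T)=0$. If $t$ is a simple root of $g_y$, the right annihilator of $y^p-t$ has reduced dimension $p$. So all fibres of $\mathcal L$ are admissible. By Lemma 1, it suffices to show that $L_1$ and $L_2$ occur as fibres over $U(F)$.

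For $i=1,2$, let $\sigma_i\in\operatorname{Gal}(E/L_i)$ extend $\sigma$. By Skolem–Noether, some $y_i\in D^\times$ induces $\sigma_i$ on $E$. Then $y_i\in D_\sigma$ and $y_i^p\in L_i^\times$. Replacing $y_i$ by $cy_i$ with $c\in E^\times$ multiplies $y_i^p$ by $N_{E/L_i}(c)$. These norms are Zariski dense in the $F$-space $L_i$, so we can arrange that $y_i^p\notin F$. Then $g_{y_i}$ is the minimal polynomial of $y_i^p$, and $\mathcal L_{y_i}\cong L_i$. ∎

**Lemma 4.** *Suppose $n>q$, and let $E$ be a separable splitting field of degree $n$. Then $\varepsilon[L]$ is the same for all subfields $L\subset E$ of degree $m$ over $F$.*

*Proof.* We use induction on $n$, starting from Lemma 3. Let $n>pq$, and let $L_1,L_2$ be two such subfields. Choose $M_i\subset L_i$ of degree $p$ over $F$. The field $M_1M_2$ has degree at most $p^2\le m$, so it lies in a subfield $L_3\subset E$ of degree $m$.

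We have $\operatorname{ind}A_{M_i}=n/p=[E:M_i]$. The induction hypothesis over $M_i$, followed by transfer, gives $\varepsilon[L_i]=\varepsilon[L_3]$. ∎

We now prove $\varepsilon A_0(Y)=0$ by induction on $n$, for all base fields with pro-$p$ absolute Galois group at once.

**Step 1: $\varepsilon[L]$ is the same for all separable admissible fields $L$ of degree $m$.**

Let $U$ be the open subset of the affine space $D$ where the reduced characteristic polynomial is separable. Let $U'\to U$ parametrize the partitions of its $n$ roots into $m$ blocks of size $q$. This étale cover has degree
$$\delta=\frac{n!}{(q!)^m\,m!},$$
which is prime to $p$ because $v_p(p^a!)=(p^a-1)/(p-1)$.

Let $\mathcal L\to U'$ parametrize the choice of one block. At a point of $\mathcal L$, that block defines an étale algebra of degree $q$ which splits $D$. So the fibres of $\mathcal L\to U$ are admissible. By Lemma 1, $[\mathcal L_u]$ is independent of $u\in U(F)$.

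Given $L$, choose a separable splitting field $E\supset L$ of degree $q$ over $L$. It embeds in $D$, so $E\cong F[u]$ for some $u\in U(F)$. Let $u'\in U'$ lie over $u$, with residue field $F'$. We claim that
$$\varepsilon[\mathcal L_{u'}]=\varepsilon[L\otimes F']\quad\text{in }CH_0(Y_{F'}).$$
If $\operatorname{ind}A_{F'}<n$, this follows from the induction hypothesis. Otherwise $D_{F'}$ is a division algebra, so $E\otimes F'$ is a field. Both $\mathcal L_{u'}$ and $L\otimes F'$ are subfields of it of degree $m$ over $F'$, and Lemma 4 applies.

Transferring to $F$ and summing over $u'$ gives $\varepsilon[\mathcal L_u]=\delta\varepsilon[L]$. So $\delta\varepsilon[L]$ is independent of $L$. Since $A_0(Y)$ is $p$-primary, so is $\varepsilon[L]$.

**Step 2: points of higher degree.**

Fix a separable admissible field $L_0$ of degree $m$. We show by induction on $[L:F]$ that every finite separable admissible $L$ satisfies
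$$\varepsilon[L]=\varepsilon\,\frac{[L:F]}{m}\,[L_0].$$
Step 1 is the case $[L:F]=m$. Otherwise choose $M\subset L$ of degree $p$ over $F$. Then $m$ divides $[L:M]$, and
$$\varepsilon[L]=\varepsilon\,\frac{[L:M]}{m}\,[L_0\otimes M]\quad\text{in }CH_0(Y_M).$$
If $\operatorname{ind}A_M<n$, this holds by the induction on the index. Otherwise $L_0\otimes M$ is a field, and it holds by the induction on the degree. Transfer to $F$ gives the formula.

By Lemma 2, these classes $[L]$ generate $CH_0(Y)$. Hence $\varepsilon A_0(Y)=0$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1. The split cover

Put $n_1=n/e$, $n_2=e$ and $V=k^{n_1}\otimes k^{n_2}$. On the $i$-th factor take the standard operators $\xi_i,\eta_i$ with
$$\xi_i^{n_i}=\eta_i^{n_i}=1,\qquad \xi_i\eta_i=\zeta_i\eta_i\xi_i,$$
where $\zeta_i$ is a primitive $n_i$-th root of unity. They generate an abelian subgroup $\Gamma\cong(\mathbb Z/n_1)^2\times(\mathbb Z/n_2)^2$ of $PGL(V)$. Commutators give a nondegenerate alternating pairing on $\Gamma$, which we write additively with values in $\mathbb Q/\mathbb Z$.

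For a subgroup $S$ put $\operatorname{rad}S=S\cap S^\perp$. We use a standard fact about projective representations of abelian groups: every $S$-stable subspace of $V$ is a direct sum of irreducible ones, each of dimension $[S:\operatorname{rad}S]^{1/2}$.

Let $\Gamma$ act on the variables of $K=k(s_1,t_1,s_2,t_2)$ by the characters for which $s_i\xi_i$ and $t_i\eta_i$ are invariant. Put $a_i=s_i^{n_i}$ and $b_i=t_i^{n_i}$. Then
$$F=K^\Gamma,\qquad A=(\operatorname{End}V\otimes K)^\Gamma .$$
The algebra $A$ is a central localization of a skew polynomial domain, so it is a division algebra. With $G=\operatorname{Gr}(r,V)$ we have $Y_K=G_K$, and the Galois group $\Gamma$ acts diagonally.

Fix a prime $p\mid e$. Let $q$ and $m_p$ be the $p$-parts of $r$ and $m$. Let $H$ be the $p$-primary part of $\Gamma$, so that $|H|=m_p^2q^2$. In §§4.2–4.3, orthogonal complements are taken in $H$. For a cycle $z$ invariant under $S\subset H$, put $\operatorname{tr}_S^Hz=\sum_{h\in H/S}hz$.

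### 4.2. Stabilizers along a curve

**Lemma 5.** *Let $S\subset H$ fix a point $x\in G(k)$, corresponding to a subspace $T_x\subset V$. Then $[H:S]\ge m_p$. If equality holds, then:*

1. *$\operatorname{rad}S=S^\perp$ and $[S:S^\perp]=q^2$.*
2. *An element $h\in S$ lies outside $S^\perp$ if and only if the multiset of eigenvalues of a lift $\tilde h$ on $T_x$ is invariant under multiplication by $p$-th roots of unity.*

*Proof.* The $p$-power $[S:\operatorname{rad}S]^{1/2}$ divides $r$, so it is at most $q$. Also $|\operatorname{rad}S|\le|S^\perp|=[H:S]$. Hence
$$m_p^2q^2=[H:S]\,[S:\operatorname{rad}S]\,|\operatorname{rad}S|\le[H:S]^2q^2 .$$
This proves the inequality and (1).

If $h\notin S^\perp$, some element of $S$ conjugates $\tilde h$ to $\zeta\tilde h$, with $\zeta$ a primitive $p$-th root of unity. This gives the invariance. If $h\in S^\perp$, each eigenspace of $\tilde h$ on $T_x$ is $S$-stable, so its dimension is divisible by $q$. Invariance would then force $pq\mid r$, which is false. ∎

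Call $S$ *minimal* if it fixes a point of $G(k)$ and $[H:S]=m_p$. The *type* of a minimal $S$ is the isomorphism class of the group $S/S^\perp$.

**Lemma 6.** *Let $W_1,W_2\subset U\subset H$ be subgroups. Suppose that the $W_i$ are isotropic of the same order, that both $U/W_i$ are cyclic, and that $W_1\cap U^\perp=W_2\cap U^\perp$. Then $W_1^\perp/W_1\cong W_2^\perp/W_2$.*

*Proof.* Let $R=W_i\cap U^\perp$. Then $R\subset U\subset R^\perp$. Replacing $H$ by $R^\perp/R$, we may assume $R=0$. We may also assume $W_i\ne U$.

The elements of $U$ that do not generate $U/W_i$ form a proper subgroup. A group is not the union of two proper subgroups, so some $x\in U$ generates both quotients. An element of $W_i$ orthogonal to $x$ is orthogonal to $U$, so it is zero. Thus $W_i$ has a generator $y_i$ with $\langle x,y_i\rangle=1/w$, where $w=|W_i|$.

Write $y_2=ay_1+bx$. Pairing with $x$ gives $a\equiv1\pmod w$. So $y_2-y_1$ is a multiple of $x$ killed by $w$. If $o$ is the order of $x$, then $w\mid o$ and $y_2-y_1=c(o/w)x$ for some integer $c$.

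Put $\ell(v)=o\langle x,v\rangle\in\mathbb Z/o$. The transvection $v\mapsto v+c\,\ell(v)x$ preserves the pairing, so it is an automorphism of $H$. It sends $y_1$ to $y_2$, and therefore $W_1$ to $W_2$. ∎

Put $\phi(S)=1$ if $S$ is minimal of type $(\mathbb Z/q)^2$, and $\phi(S)=0$ otherwise. The group $Z_0(G)^H$ of invariant zero-cycles is free on the orbits. Define
$$\Phi:Z_0(G)^H\to\mathbb Z/p,\qquad \Phi(\operatorname{tr}_S^H[x])=\phi(S),$$
where $S$ is the stabilizer of $x$. The formula also holds for a proper subgroup $S$ of the stabilizer, because both sides are then zero.

Call a nonzero rational function $f$ *semi-invariant* under a subgroup $H'$ if $hf/f\in k^\times$ for all $h\in H'$.

**Proposition 7.** *Let $C\subset G$ be an integral curve stable under $H'\subset H$, and let $f\in k(C)^\times$ be semi-invariant under $H'$. Then $\Phi(\operatorname{tr}_{H'}^H\operatorname{div}f)=0$.*

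*Proof.* Let $\tilde C$ be the normalization of $C$. Let $H_0$ be the kernel of the action of $H'$ on $\tilde C$, and let $H_P\subset H'$ be the stabilizer of $P\in\tilde C(k)$. Since $p\ne\operatorname{char}k$, the group $H_P/H_0$ is cyclic.

We claim that all minimal groups $H_P$ have the same type. Put $U=H_0^\perp$, and $W_P=H_P^\perp$ for each minimal $H_P$. Then $W_P$ is isotropic of order $m_p$. The quotient $U/W_P$ is dual to $H_P/H_0$, so it is cyclic.

For $h\in H_0$, the characteristic polynomial of $\tilde h$ on $T_x$ is constant as $x$ runs over the complete curve $C$. By Lemma 5(2), the group $W_P\cap H_0=W_P\cap U^\perp$ is therefore independent of $P$. Lemma 6 proves the claim.

Summing over representatives $P$ of the $H'$-orbits, we have
$$\Phi(\operatorname{tr}_{H'}^H\operatorname{div}f)=\sum_P\operatorname{ord}_P(f)\,\phi(H_P),\qquad \sum_P\operatorname{ord}_P(f)\,[H:H_P]=0 .$$
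The second equation says that $\operatorname{div}f$ has degree zero. Divide it by $m_p$ and reduce modulo $p$. The result is that the sum of $\operatorname{ord}_P(f)$ over those $P$ with $H_P$ minimal vanishes modulo $p$. By the claim, $\phi(H_P)$ is constant on these points, and it is zero on the others. ∎

### 4.3. Localization over curves

For $0\le i\le4$, let $K_i\subset K$ be generated over $k$ by the first $i$ variables. Let $R_i\subset Z_0(G_{K_i})^H$ be generated by the cycles $\operatorname{tr}_{H'}^H\operatorname{div}_Cf$. Here $C\subset G_{K_i}$ is an integral curve stable under a subgroup $H'\subset H$, and $f$ is semi-invariant under $H'$.

Write $K_i=K_{i-1}(t)$ and $O=K_{i-1}[t]_{(t)}$. For a closed point $P\in G_{K_i}$ with closure $\bar P\subset G_O$, put
$$\operatorname{sp}[P]=\operatorname{div}_{\bar P}(t)\in Z_0(G_{K_{i-1}}).$$
This map on cycles is $H$-equivariant, because $H$ multiplies $t$ by constants.

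**Lemma 8.** $\operatorname{sp}(R_i)\subset R_{i-1}$.

*Proof.* Let $(C,H',f)$ be as above, and let $\Sigma$ be the closure of $C$ in $G_O$. We use the complex of boundary maps [R, §3]
$$K_2(\kappa(C))\xrightarrow{\ \partial\ }\bigoplus_{y\in\Sigma^{(1)}}\kappa(y)^\times\xrightarrow{\ \operatorname{div}\ }Z_0(\Sigma).$$
Choose signs so that the component of $\partial\{t,f\}$ at a closed point $P$ of $C$ is $t^{\operatorname{ord}_Pf}$. Write $f_B$ for its component at an irreducible component $B$ of the special fibre. Since $\operatorname{div}\circ\,\partial=0$,
$$\operatorname{sp}(\operatorname{div}_Cf)=-\sum_B\operatorname{div}_Bf_B .$$

For $h\in H'$, the difference $h\{t,f\}-\{t,f\}$ is a sum of symbols with one entry in $k^\times$. All boundaries of such symbols lie in $k^\times$. Therefore $hf_B\in k^\times f_{hB}$.

So $f_B$ is semi-invariant under the stabilizer $H'_B$ of $B$, and the orbit of $B$ contributes $\operatorname{tr}_{H'_B}^{H'}\operatorname{div}_Bf_B$ to the sum. Applying $\operatorname{tr}_{H'}^H$ proves the lemma. ∎

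Pull a zero-cycle on $Y$ back to $G_K$, specialize four times, and apply $\Phi$. The divisor of a function on a curve in $Y$ pulls back into $R_4$, as one sees by grouping the components of the inverse image into $H$-orbits. By Lemma 8 and Proposition 7, we obtain a homomorphism
$$\Psi_p:CH_0(Y)\longrightarrow\mathbb Z/p .$$

### 4.4. Conclusion

The subgroups $W_1=\langle\xi_1^{d/e}\rangle$ and $W_2=\langle\xi_1^{d},\xi_2\rangle$ of $\Gamma$ are isotropic of order $m$. Taking complements in $\Gamma$, we have $L_i=K^{W_i^\perp}$ and
$$W_1^\perp/W_1\cong(\mathbb Z/(d/e))^2\times(\mathbb Z/e)^2,\qquad W_2^\perp/W_2\cong(\mathbb Z/d)^2 .$$
Since $p^2\mid d$, the $p$-part of the first group has rank four. The $p$-part of the second is $(\mathbb Z/q)^2$.

Under $W_i^\perp$, the space $V$ is a direct sum of irreducible subspaces of dimension $d$. The sum of $r/d$ of them is a point $x_i\in G(k)$ fixed by $W_i^\perp$, hence an $L_i$-point of $Y$.

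The resulting representative of $[L_i]$ pulls back to $\sum_{\gamma\in\Gamma/W_i^\perp}[\gamma x_i]$. This cycle is defined over $k$, so specialization leaves it unchanged. It is a sum of $m/m_p$ cycles $\operatorname{tr}_{S_i}^H[x]$, where $S_i=H\cap W_i^\perp$ is minimal. Therefore
$$\Psi_p[L_1]=0,\qquad \Psi_p[L_2]=m/m_p\neq0 .$$
So every prime factor of $e$ divides the order of $z=[L_1]-[L_2]$. With Theorem A, this proves (1).

Let $U\subset\operatorname{Sym}^mY$ parametrize sets of $m$ distinct points. It is smooth and geometrically integral, and it carries a tautological étale cover $\mathcal L$ with admissible fibres. Since $m$ divides the degree of every closed point of $Y$, the points $x_i$ give $u_1,u_2\in U(F)$ with $\mathcal L_{u_i}=L_i$. As $z\ne0$, Lemma 1 proves (3).

For (2), let $F'$ be the union of the fields $F(U^J)$ over the finite subsets $J\subset I$. Each $U^J$ has a smooth rational point, so specialization shows that $\operatorname{ind}A_{F'}=n$. For $\iota\in I$, let $\mathcal L_\iota$ be the fibre of $\mathcal L$ at the $F'$-point given by the $\iota$-th projection. Put
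$$z_\iota=[\mathcal L_\iota]-[L_2]_{F'}\in A_0(Y_{F'}).$$
By Theorem A, $ez_\iota=0$.

Any relation $\sum c_\iota z_\iota=0$ already holds over some $F(U^J)$. Specialize it at the point with coordinate $u_1$ in position $\iota$ and $u_2$ elsewhere. This gives $c_\iota z=0$, so $e\mid c_\iota$. Theorem B is proved. ∎

## 5. Proof of Theorem C

Since $j+1\le p$, Theorem A gives $CH_0(SB_{j+1}(A))\otimes\mathbb Z_{(p)}\cong\mathbb Z_{(p)}$. The map $\lambda_j$ preserves degrees, so only surjectivity needs proof.

In this section **all Chow groups have coefficients in $\mathbb Z_{(p)}$**, and $\Lambda_j$ is the image of $\lambda_j$. By a transfer argument we may assume that $n$ is a power of $p$, and that $F$ is perfect if $\operatorname{char}F\neq p$. We prove $\Lambda_j=CH_j(X)$ by induction on $j$. The case $j=0$ is trivial, so let $j\ge1$.

### 5.1. Vertical cycles

**Lemma 9.** *The following classes lie in $\Lambda_j$.*

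1. *Transfers from $CH_j(X_L)$, where $L/F$ is finite and $\operatorname{ind}A_L\mid j+1$.*
2. *The push-forward of any $j$-dimensional subvariety of $Z\times X$ dominating $Z$, where $Z$ is integral and projective, $\dim Z<j$, and $A_{F(Z)}$ is split.*

*Proof.* (1) Write $A_L=I\oplus I'$ as a sum of right ideals, with $I$ of reduced dimension $j+1$. The complement in $X_L$ of the linear subspace defined by $I$ is empty, or is a vector bundle of rank $j+1$ over the subspace defined by $I'$. So its group $CH_j$ vanishes, and the first subspace generates $CH_j(X_L)$.

(2) Replace $Z$ by the closure of the graph of a rational map to $X$, and replace the subvariety by its strict transform. We then have a morphism $f:Z\to X$.

The first projection $X\times X\to X$ is a projective bundle. Let $h$ be the class of its $\mathcal O(1)$. By the projective bundle formula over $Z$, the image of $CH_j(Z\times X)$ in $CH_j(X)$ is spanned by classes
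$$\operatorname{pr}_{2*}\big(h^a\cap\operatorname{pr}_1^*f_*\gamma\big),\qquad\gamma\in CH_i(Z),\quad i<j .$$
By induction, $f_*\gamma\in\Lambda_i$. Since $i+1<p$ and $n$ is a power of $p$, this class is a sum of transfers from splitting fields. Correspondences commute with transfer, so (1) applies. ∎

An *$A$-bundle of rank $s$* on a scheme $T$ is a locally free $\mathcal O_T$-module of rank $sN$ with an $\mathcal O_T$-linear right action of $A$. After splitting $A$, Morita equivalence turns it into a vector bundle of rank $s$.

Call a projective $F$-scheme *split* if it carries an $A$-bundle of rank one. The tautological ideal shows that $X$ is split in this sense.

If $T$ is split, then $T\times X\to T$ is a projective bundle. So $CH_j(T\times X)\to CH_j(T)$ is surjective, and its kernel is spanned by classes supported over subvarieties of $T$ of dimension less than $j$. By Lemma 9(2), lifting a class to $T\times X$ and pushing it to $X$ gives a well-defined map
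$$\theta_T:CH_j(T)\longrightarrow CH_j(X)/\Lambda_j .$$
These maps have three properties.

- **(a)** They commute with push-forward, and $\theta_X$ is the quotient map. For the latter, lift along the diagonal.
- **(b)** $\theta_T=0$ if $T$ is a scheme over a finite extension $L/F$ with $\operatorname{ind}A_L\mid j+1$. This follows from Lemma 9(1).
- **(c)** $\theta_T[Z']=0$ if the $j$-dimensional subvariety $Z'$ maps onto a variety $Z$ as in Lemma 9(2). To see this, lift $Z'$ to the closure of a graph in $Z'\times X$ and push it to $Z\times X$.

The group $CH_j(X)$ is generated by push-forwards of smooth projective schemes $W$ of pure dimension $j$. For $j=1$ this is Lemma 2. For $p\ne\operatorname{char}F$ it follows from Gabber's theorem [IT, Theorem 2.1]: every projective variety over the perfect field $F$ has a smooth projective alteration of degree prime to $p$. By (a), it now suffices to prove
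$$\theta_W[W]=0\quad\text{for every smooth split }W\text{ of pure dimension }j.\tag{$*$}$$

### 5.2. General projections

Let $B=\mathbb P^{j+1}_F$, and let $W$ be as in $(*)$. Call a finite morphism $g:W\to B$ *good* if:

- it is a closed immersion over the complement of a closed set $\Delta\subset g(W)$ of dimension less than $j$; and
- for each $s\ge1$, the geometric points of $B$ with at least $s$ preimages form a set of dimension at most $j+1-s$.

When $j=1$ we count preimages by the length of the fibre.

Good morphisms exist. Take $j+2$ general sections of a sufficiently high power of a very ample line bundle. They define a finite, generically unramified morphism. For $s\le j+2$, sets of $s$ points of $W$ depend on $sj$ parameters, and so do subschemes of length $s$ when $j=1$. Mapping one of them to a single point imposes $(s-1)(j+1)$ independent conditions on the sections. The difference is $j+1-s$, which gives the second condition. The case $s=2$ then gives the first.

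Let $g$ be good, and let $b\in\Delta$ have closure of dimension $i$. Then $b$ has at most $j+1-i$ geometric preimages. The index of $A_{\kappa(b)}$ is a power of $p$ dividing the degree of the residue field extension at any preimage. If $\operatorname{char}F\ne p$, it divides the separable degree. In all our cases the index is therefore at most $j+1-i$. Since $j+1\le p$, we conclude:

- **(d)** For each $b\in\Delta$, either $A_{\kappa(b)}$ is split, or $b$ is closed and $\operatorname{ind}A_{\kappa(b)}=j+1$.

### 5.3. Determinantal classes

We now use determinantal resolutions, as in [Be]. Let $\mathcal E,\mathcal F$ be $A$-bundles of the same rank $s\ge1$ on $B$. Let $P=\mathbb P(\mathcal E)$ be the Severi–Brauer $B$-scheme of rank-one quotients of $\mathcal E$, with universal quotient $\mathcal Q$. It is smooth and split, of dimension $j+s$. Put
$$\rho(\mathcal F,\mathcal E)=\theta_P\Big(c_s\big(\mathcal Hom_A(\mathcal F_P,\mathcal Q)\big)\cap[P]\Big).$$

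By the Whitney formula, $\rho$ depends on $\mathcal F$ only through its class in the Grothendieck group of $A$-bundles. Also
$$\rho(\mathcal F\oplus\mathcal G,\mathcal E\oplus\mathcal G)=\rho(\mathcal F,\mathcal E),$$
because $\mathbb P(\mathcal E)\subset\mathbb P(\mathcal E\oplus\mathcal G)$ is the zero scheme of a regular section of $\mathcal Hom_A(\mathcal G,\mathcal Q)$.

**Lemma 10.** *Let $g:W\to B$ be good, and let $\mathcal I$ be an $A$-bundle of rank one on $W$. Suppose that $0\to\mathcal F\to\mathcal E\to g_*\mathcal I\to0$ is an exact sequence of $A$-modules, with $\mathcal F$ and $\mathcal E$ both $A$-bundles. Then $\rho(\mathcal F,\mathcal E)=\theta_W[W]$.*

*Proof.* The composite $\mathcal F_P\to\mathcal E_P\to\mathcal Q$ is a section of $\mathcal Hom_A(\mathcal F_P,\mathcal Q)$ with zero scheme $Z=\mathbb P(g_*\mathcal I)$. The top Chern class is the push-forward of a localized class in $CH_j(Z)$ [F, §14.1].

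The surjection $g^*g_*\mathcal I\to\mathcal I$ defines a morphism $W\to Z$, which is an isomorphism over $B\setminus\Delta$. Over that open set $Z$ has the expected dimension, so the localized class restricts to the fundamental class.

By the localization sequence, the localized class is the image of $[W]$ plus a cycle lying over $\Delta$. By (d), each component of that cycle is killed by $\theta_P$, through either (b) or (c). ∎

Let $M$ be the simple right $A$-module. Call a bundle of the form $\bigoplus_iM\otimes\mathcal O_B(a_i)$ *standard*.

**Lemma 11.** *If $\mathcal E$ and $\mathcal F$ are standard of the same rank, then $\rho(\mathcal F,\mathcal E)=0$.*

*Proof.* Write $\mathcal E=\bigoplus_{i=1}^l M\otimes\mathcal O(a_i)$ and $\mathcal F=\bigoplus_{i=1}^l M\otimes\mathcal O(b_i)$. Choose a maximal subfield $E\subset\operatorname{End}_A(M)$ separable over $F$. It makes $M$ an $A$-bundle of rank one on $\operatorname{Spec}E$.

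Suppose first that $b_i<a_i$ for all $i$. Choose general forms of degrees $a_i-b_i$ with coefficients in $E$. They define a diagonal injection $\mathcal F\to\mathcal E$. Its cokernel is $g'_*\mathcal I'$, where $W'$ is the disjoint union of the corresponding hypersurfaces in $B_E$, the map $g':W'\to B$ is the projection, and $\mathcal I'$ has rank one.

The $F$-points of the Weil restriction of the space of forms are Zariski dense. So we can arrange that all conjugates of all these hypersurfaces are smooth and together have simple normal crossings. Then $g'$ is good. Lemma 10 and (b) give $\rho(\mathcal F,\mathcal E)=\theta_{W'}[W']=0$.

For fixed $\mathcal E$, the formula for the Chern classes of a twist shows that $\rho(\mathcal F,\mathcal E)$ is a polynomial function of $(b_1,\dots,b_l)\in\mathbb Z^l$, with coefficients in $CH_j(X)/\Lambda_j$. It vanishes on the region $b_i<a_i$. Its finite differences of sufficiently high order vanish in each variable, so it vanishes identically. ∎

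We can now prove $(*)$. Choose a good $g:W\to B$ and an $A$-bundle $\mathcal I$ of rank one on $W$. By the graded syzygy theorem for $A[x_0,\dots,x_{j+1}]$, every coherent sheaf of $A$-modules on $B$ has a finite resolution by standard bundles.

Take a surjection $\mathcal E\to g_*\mathcal I$ with $\mathcal E$ standard. The sheaf $g_*\mathcal I$ is Cohen–Macaulay of codimension one, so the kernel $\mathcal F$ is an $A$-bundle of the same rank as $\mathcal E$. Write $[\mathcal F]=[\mathcal F']-[\mathcal G]$ with $\mathcal F'$ and $\mathcal G$ standard. By Lemmas 10 and 11,
$$\theta_W[W]=\rho(\mathcal F,\mathcal E)=\rho(\mathcal F\oplus\mathcal G,\mathcal E\oplus\mathcal G)=\rho(\mathcal F',\mathcal E\oplus\mathcal G)=0 .$$

Thus $\lambda_j\otimes\mathbb Z_{(p)}$ is an isomorphism. For $j=1$ this holds for every prime, so with integer coefficients $CH_1(X)\cong CH_0(SB_2(A))\cong\mathbb Z$. Theorem C is proved. ∎
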